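\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Gross's star theorem (1918) for functions of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a meromorphic function $f$ in the plane and a branch of $f^{-1}$, let $E$ be the set of directions in which the branch cannot be continued along the whole ray. In 1918 Gross proved that $E$ has length zero. We determine how far this can be improved when $f$ has finite order: the Hausdorff measure $\Hm^h(E)$ vanishes for all such $f$ if and only if $\int_0 dx/h(x)=\infty$. In particular $E$ can have dimension $1$ for a function of order zero. For logarithmic order $\lambda\ge2$ the largest possible dimension is $1-2/\lambda$. We also find the growth at which $E$ can become uncountable, and the growth at which it can acquire positive capacity. The examples adapt the thin channels of Goel's solution of Smale's mean value problem.
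\end{abstract}

\maketitle

{\footnotesize\leftskip=3pc\rightskip=3pc\noindent\textbf{AI Disclosure.} An AI model wrote this paper. The proofs have not been checked in a proof assistant.\par}

\section{Introduction}

Let $f$ be meromorphic in $\C$, with $f(0)=0$ and $f'(0)\ne0$, and let $\psi$ be the branch of $f^{-1}$ with $\psi(0)=0$. Translations of the two variables bring any regular branch of an inverse function, at a finite point, to this form. For $\zeta$ on the unit circle $\T$, let $R(\zeta)\in(0,\infty]$ be the supremum of the $s$ for which $\psi$ continues holomorphically along the segment $[0,s\zeta]$. The \emph{exceptional set} is
\[
E(f):=\{\zeta\in\T:R(\zeta)<\infty\}.
\]
Gross's star theorem \cite{Gross} states that $E(f)$ has length zero. Whether more is true is an old problem, with versions due to Hayman and to Eremenko; see \cite{Nadi} for its history. Nadi \cite{Nadi} recently showed that $E(f)$ can have positive capacity, and dimension as close to $1$ as one likes. His functions necessarily have infinite order (Remark~\ref{rem:poles}), so they leave the problem open for functions of finite order. We settle that case.

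A \emph{gauge} is a continuous, strictly increasing function $h$ on $[0,1]$ such that $h(0)=0$ and $h(x)/x$ is nonincreasing. We write $\Hm^h$ for the corresponding Hausdorff measure.

\begin{theorem}\label{thm:main}
Let $h$ be a gauge.
\begin{enumerate}
\item[(a)] If $\int_0^1dx/h(x)=\infty$, then $\Hm^h(E(f))=0$ for every $f$ of finite order.
\item[(b)] If $\int_0^1dx/h(x)<\infty$, then $\Hm^h(E(f))>0$ for some $f$ of order zero.
\end{enumerate}
\end{theorem}

Thus Gross's theorem can be strengthened in finite order: $E(f)$ is a null set even for the gauge $x\log(1/x)$. This fails for $x\log^{1+\varepsilon}(1/x)$, and the dimension of $E(f)$ can equal $1$.

To force a smaller set one needs much slower growth of the Nevanlinna characteristic $T(r,f)$. The next theorem says how much slower; see also Table~\ref{tab:result}.

\begin{theorem}\label{thm:slow}\leavevmode
\begin{enumerate}
\item[(a)] If $T(r,f)=O((\log r)^2\log\log r)$, then $E(f)$ is countable. For every function $\Lambda(r)\to\infty$ there is an $f$ with $T(r,f)=O(\Lambda(r)(\log r)^2\log\log r)$ and $E(f)$ uncountable.
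\item[(b)] If $T(r,f)=O((\log r)^2(\log\log r)^3)$, then $E(f)$ has logarithmic capacity zero. The exponent $3$ cannot be replaced by a larger number.
\item[(c)] If $\lambda\ge2$ and $T(r,f)\le(\log r)^{\lambda+o(1)}$, then $\dim E(f)\le1-2/\lambda$. For every $\lambda\ge2$, equality holds for some such $f$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Bound on $T(r,f)$ & Size of $E(f)$ & Source\\
\midrule
none & length zero & Gross 1918 \cite{Gross}\\
$r^{O(1)}$ & $\Hm^h$-null when $\int_0dx/h(x)=\infty$ & Theorem~\ref{thm:main}\\
$(\log r)^{\lambda+o(1)}$ & dimension at most $1-2/\lambda$ & Theorem~\ref{thm:slow}(c)\\
$O((\log r)^2(\log\log r)^3)$ & capacity zero & Theorem~\ref{thm:slow}(b)\\
$O((\log r)^2\log\log r)$ & countable & Theorem~\ref{thm:slow}(a)\\
\bottomrule
\end{tabular}
\medskip
\caption{Growth of $f$ against size of the exceptional set. The last four rows are sharp in the senses stated in the theorems.}
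\label{tab:result}
\end{table}

\subsection*{Notation}
We write $\D$ for the open unit disc, $B(z,r)$ for the open disc with centre $z$ and radius $r$, and $\dim$ for Hausdorff dimension. The letters $c$ and $C$ denote positive constants that may change from line to line. The \emph{order} of $f$ is $\limsup\log T(r,f)/\log r$. A translate of $f$ has characteristic $O(T(2r,f))$, so our normalization does not affect the growth conditions.

The function $R$ is lower semicontinuous. Hence $E(f)$ is the union of the compact sets $\{R\le n\}$, and $\psi$ is holomorphic on the open \emph{star} $\{s\zeta:0\le s<R(\zeta)\}$. If $\zeta\in E(f)$, then as $s\uparrow R(\zeta)$ the point $\psi(s\zeta)$ tends either to a critical point of $f$ or to $\infty$ \cite[Section~1]{Eremenko}. Let $E_\infty(f)$ be the set of $\zeta$ of the second kind. For $\zeta$ of the first kind $R(\zeta)\zeta$ is a critical value, so $E(f)\setminus E_\infty(f)$ is countable. If $f$ is rational, $E(f)$ is finite.

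\subsection*{Earlier work}
Volkovyskii \cite{Volk} gave an entire function with an uncountable exceptional set. The closest earlier result is that of Nadi \cite{Nadi}: for each $0<\sigma<1$ there is an entire function whose exceptional set has positive $\sigma$-dimensional measure. This answers Eremenko's question about capacity, and addresses a question of Hayman recorded by Ohtsuka in 1954. We know of no earlier example of finite order with $E(f)$ uncountable, and of no earlier improvement of Gross's theorem for all meromorphic functions of finite order.

The corresponding problem for asymptotic values is understood. Valiron \cite{Valiron} showed that a function with $T(r,f)=O((\log r)^2)$ has at most one asymptotic value. Cant\'on, Drasin and Granados \cite{CDG}, extending work of Eremenko, showed that any faster growth allows an arbitrary Suslin set of asymptotic values. These results do not decide our problem, in which the asymptotic curves must be lifts of straight rays by one branch of $f^{-1}$.

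The plan of our construction comes from Goel's proof that Smale's mean value constant is $4$ \cite{Goel}. He works with a function $F\circ W^{-1}$, in which the conformal map $W$ is chosen separately from $F$ and leads many prescribed boundary points, through thin channels, to one point. An approximation theorem of Jatar and Ng \cite{JatarNg}, which has its origin in \cite{AC}, then turns this local function into a global one. We use this plan, but none of the results of those papers. Two further ideas are classical. Cutting a Cauchy integral into small pieces and replacing each by a rational function is the method of Runge and Vitushkin; see \cite{Gamelin}. Our upper bounds use the length--area principle \cite{HaymanMV}.

\subsection*{The idea of the proof}
Suppose that we want a compact set $X\subset\T$ to be exceptional. We surround the radii $[0,\zeta)$, $\zeta\in X$, by a comb $\Omega\subset\D$, whose channels split and narrow as they approach $\T$. We take $F$ to be the identity on $\Omega$, and we look for a conformal map $W$ of $\Omega$ that sends the ends of \emph{all} the channels to the single point $\infty$. If a meromorphic function is close enough to $W^{-1}$, then its inverse tends to $\infty$ along each of these radii.

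The growth is decided by a count. Think of $t$ as $\log|W|$, and suppose that at time $t$ there are $N(t)$ channels of width $\delta(t)$. Placed side by side, they are wrapped once around the origin by $W$. By conformality, a unit of time then uses up a length of about $N\delta$ of each channel. The radii have finite length, so we need $\int N\delta\,dt<\infty$. In a unit of time the channels cover about $N^2$ squares of side $\delta$, and the approximation costs about $\log(1/\delta)$ poles for each square. This suggests the following theorem, which gives all our examples.

\begin{theorem}\label{thm:general}
Let $X\subset\T$ be compact and nonempty. For large $t$, let $\delta(t)>0$ be a decreasing $C^1$ function with $\delta'/\delta\to0$, and let $N(t)\ge1$ be nondecreasing. Suppose that $X$ can be covered by at most $N(t)$ arcs of length $\delta(t)$, and that
\[
\int^\infty N(t)\,\delta(t)\,dt<\infty .
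\]
Then there are a meromorphic function $f$ with $X\subset E_\infty(f)$ and a constant $C$ such that, for large $r$,
\begin{equation}\label{eq:growth}
T(r,f)\le C\,\tau^2N(\tau)^2\log\frac1{\delta(\tau)},\qquad\text{where }\tau=C\log r .
\end{equation}
\end{theorem}

For the upper bounds we recover the channels from an arbitrary $f$, as the places where $zf'(z)$ is small (Section~\ref{sec:g}). The three theorems are proved in Section~\ref{sec:proof}.

\section{From meromorphic functions to conformal maps of a comb}\label{sec:bridge}

In this section and the next, $X$, $\delta$ and $N$ are as in Theorem~\ref{thm:general}. Then $\delta$ is integrable at $\infty$, it tends to $0$, and $\delta(t)=e^{-o(t)}$. Take a large $t_1$, put $\delta:=16$ on $(-\infty,0]$, interpolate $\log\delta$ linearly on $[0,t_1]$, and put $N:=N(t_1)$ on $(-\infty,t_1]$. Now $\delta$ is nonincreasing and locally Lipschitz on $\R$, with $|\delta'|\le\delta$ almost everywhere, and the covering hypothesis holds for every $t$.

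Let $\Delta(y)\le\pi$ be the distance from $y\in\R$ to $\{y':e^{iy'}\in X\}$, and put
\[
q(t,y):=\min\Bigl\{1,\frac{\delta(t)^2}{\Delta(y)^2}\Bigr\},\qquad m(t):=\int_0^{2\pi}q(t,y)\,dy .
\]
The number $m(t)$ is a smoothed total width of the channels. We have
\begin{equation}\label{eq:m}
\delta/3\le m\le2\pi,\qquad m\le5N\delta,\qquad|\partial_tq|\le2q,\qquad|m'|\le2m .
\end{equation}
Indeed, $q=1$ on a set of length at least $\min\{2\delta,2\pi\}\ge\delta/3$. Also $q$ is at most the sum of $\min\{1,\delta^2/\dist(y,I)^2\}$ over the covering arcs $I$, and each term has integral at most $5\delta$. The last two bounds hold almost everywhere, because $|\delta'|\le\delta$.

It follows that
\[
x(t):=-\int_t^\infty m(t')\,dt'
\]
is an increasing $C^1$ diffeomorphism of $\R$ onto $(-\infty,0)$. If $\omega=x(t)+iy$ and $w=e^\omega$, we say that $\omega$ and $w$ have \emph{level} $t$, and we write $\delta_\omega=\delta_w:=\delta(t)$ and $\Delta_\omega:=\Delta(y)$. The point $w=0$ has level $-\infty$, and there $\delta_w:=16$. The comb and its core are
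\[
\Omega:=\{0\}\cup\{e^\omega\in\D:\Delta_\omega<\delta_\omega\},\qquad
\Omega':=\{0\}\cup\{e^\omega\in\D:\Delta_\omega<\delta_\omega/4\}.
\]
Both are open, and both contain the disc $B(0,e^{x(0)})$ and the radii $[0,\zeta)$ with $\zeta\in X$.

\begin{proposition}\label{prop:bridge}
Let $W$ be a homeomorphism of $\D$ onto $\C$ that is holomorphic on $\Omega$, with $W(0)=0$. Suppose that there are $A,\gamma>0$ such that
\begin{equation}\label{eq:W}
|W(w')|\le Ae^{-\gamma(t-t')}|W(w)|
\end{equation}
whenever $w'$ and $w$ have levels $t'\le t$. Then the conclusion of Theorem~\ref{thm:general} holds.
\end{proposition}

We first record the local geometry of the comb.

\begin{lemma}\label{lem:disc}
Let $\operatorname{Re}\omega<0$ and $\Delta_\omega\le\frac34\delta_\omega$, and let $B:=B(\omega,\delta_\omega/20)$. Then $\exp$ maps $B$ injectively into $\Omega$. Every $\omega'\in B$ satisfies $0.85\,\delta_\omega\le\delta_{\omega'}\le1.15\,\delta_\omega$, and its level differs from that of $\omega$ by less than $1$. If $\Delta_\omega\ge\frac12\delta_\omega$, then $\exp B$ is disjoint from $\Omega'$. If $\Delta_\omega=0$, then $\exp B\subset\Omega'$.
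\end{lemma}

\begin{proof}
By \eqref{eq:m}, $|d\delta/dx|=|\delta'|/m\le3$. So $\omega\mapsto\delta_\omega$, extended by $0$ to $\operatorname{Re}\omega\ge0$, is $3$-Lipschitz. This gives the bounds for $\delta_{\omega'}$, and shows that $B$ lies in the left half-plane. On $B$ we have $dt/dx=1/m\le3/(0.85\,\delta_\omega)$, which gives the claim about levels. The radius of $B$ is less than $\pi$, so $\exp$ is injective on $B$. Finally $|\Delta_{\omega'}-\Delta_\omega|\le0.05\,\delta_\omega$, and the three claims about $\Omega$ and $\Omega'$ follow from $0.8<0.85$, $0.45>1.15/4$ and $0.05<0.85/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bridge}]
Put $V(\omega):=W(e^\omega)$. Fixing $w'$ of level $0$ in \eqref{eq:W}, we get
\begin{equation}\label{eq:Wlow}
|W(w)|\ge ce^{\gamma t}\qquad\text{for $w$ of level $t\ge0$.}
\end{equation}

\emph{Step 1: cutting off $W^{-1}$.} Let $\kappa$ equal $1$ on $[0,\frac12]$, vanish on $[\frac34,\infty)$, and be linear in between. Define $u:\C\to\C$ by
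\[
u(V(\omega)):=\kappa(\Delta_\omega/\delta_\omega)\,e^\omega,\qquad u(0):=0 .
\]
Then $|u|\le1$, and $u=W^{-1}$ on $W(\Omega')$. The function $u$ is locally Lipschitz, because $W$ is conformal on $\Omega$ and $u$ vanishes near each point outside $W(\Omega)$. It is holomorphic outside $V(Z)$, where
\[
Z:=\{\omega:\operatorname{Re}\omega<0,\ 0\le\operatorname{Im}\omega<2\pi,\ \tfrac12\delta_\omega\le\Delta_\omega\le\tfrac34\delta_\omega\}.
\]
The points of $Z$ have positive level, and $|\nabla(u\circ V)|\le C/\delta_\omega$ almost everywhere on $Z$.

\emph{Step 2: small pieces.} By Vitali's covering lemma there are countably many points $\omega_j\in Z$ such that, with $\delta_j:=\delta_{\omega_j}$, the discs $B(\omega_j,\delta_j/2000)$ are disjoint and the discs $B(\omega_j,\delta_j/400)$ cover $Z$. Split $Z$ into disjoint Borel sets $Z_j\subset B(\omega_j,\delta_j/400)$. For $k=0,1,2,\dots$, let $J_k$ be the set of $j$ for which $\omega_j$ has level in $[k,k+1)$.

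By Lemma~\ref{lem:disc}, the disjoint discs with $j\in J_k$ lie in the part of $\{\Delta_\omega<\delta_\omega,\ -1<\operatorname{Im}\omega<2\pi+1\}$ between the levels $k-1$ and $k+2$. Since $dx=m\,dt$, this part has area at most $2\int_{k-1}^{k+2}m^2\,dt\le Cm(k)^2$. The radii of the discs are at least $c\,\delta(k)$. So $\#J_k\le Cm(k)^2/\delta(k)^2$, and \eqref{eq:m} gives
\begin{equation}\label{eq:count}
\#J_k\le CN(k)^2\qquad\text{and}\qquad\#J_k\le C\delta(k)^{-2}.
\end{equation}

Put $B_j:=B(\omega_j,\delta_j/20)$, $z_j:=V(\omega_j)$ and $r_j:=|V'(\omega_j)|\,\delta_j/320$. The function $V$ is univalent on $B_j$. Koebe's quarter, growth and distortion theorems give
\begin{equation}\label{eq:koebe}
B(z_j,4r_j)\subset V(B_j),\qquad V(Z_j)\subset B(z_j,r_j),\qquad|\bar\partial u|\le C/r_j\ \text{ a.e.\ on }V(Z_j).
\end{equation}
By Lemma~\ref{lem:disc}, $V(B_j)$ is disjoint from $W(\Omega')$. In particular $4r_j\le|z_j|$. By \eqref{eq:Wlow} and \eqref{eq:count}, a bounded set meets only finitely many of the sets $V(B_j)$.

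\emph{Step 3: the function $f$.} Let
\[
u_j(z):=\frac1\pi\int_{V(Z_j)}\frac{\bar\partial u(\xi)}{z-\xi}\,dA(\xi).
\]
This is a continuous function, and $\bar\partial u_j$ equals $\bar\partial u$ on $V(Z_j)$ and $0$ elsewhere. By \eqref{eq:koebe}, $|u_j|\le C$ on $\C$, and
\[
u_j(z)=\sum_{l\ge1}a_{jl}\Bigl(\frac{r_j}{z-z_j}\Bigr)^l\quad\text{for }|z-z_j|>r_j,\qquad\text{with }|a_{jl}|\le C .
\]
Let $\eta>0$ be a small number, to be fixed in Step~5. Until then no constant depends on $\eta$. For $j\in J_k$ let $p_j$ be the least positive integer with $4^{-p_j}\le\eta\,\delta(k)^4$, and let $P_j$ be the sum of the first $p_j$ terms of the series.

If $|z-z_j|\ge4r_j$, then $r_j/|z-z_j|\le\min\{\frac14,|z_j|/|z|\}$; to see this, use $4r_j\le|z_j|$ and distinguish whether $|z|\ge2|z_j|$. Therefore
\begin{equation}\label{eq:tail}
|u_j(z)-P_j(z)|\le C\,4^{-p_j}\min\{1,|z_j|/|z|\}\qquad(z\notin V(B_j)).
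\end{equation}
By \eqref{eq:count},
\begin{equation}\label{eq:block}
\sum_{j\in J_k}4^{-p_j}\le C\eta\,\delta(k)^2 .
\end{equation}
Since $\sum_k\delta(k)<\infty$, the series in
\[
f:=u-\sum_j(u_j-P_j)
\]
converges uniformly on each bounded set, once finitely many terms are left out. In the sense of distributions $\bar\partial u=\sum_j\bar\partial u_j$. So, by Weyl's lemma, $f$ is locally the sum of a holomorphic function and finitely many $P_j$. Thus $f$ is meromorphic in $\C$.

\emph{Step 4: the error on the core.} We claim that
\begin{equation}\label{eq:error}
|f(W(w))-w|\le C\eta\,\delta_w\qquad(w\in\Omega').
\end{equation}
Let $w\in\Omega'$ have level $t$, and put $z:=W(w)$. Then $u(z)=w$, and \eqref{eq:tail} applies to every $j$. It is enough to show that the terms with $j\in J_k$ contribute at most $C\eta\,\delta(k)\,\delta_w$, since we can then sum over $k$.

If $k>t-1$, this follows from \eqref{eq:block} and $\delta(k)\le e\,\delta_w$. If $k\le t-1$, then $|z_j|/|z|\le Ce^{-\gamma(t-k)}$ by \eqref{eq:W}, while $\delta(k)\le Ce^{\gamma(t-k)}\delta(t)$ because $\delta'/\delta\to0$. With \eqref{eq:tail} and \eqref{eq:block} this gives the same bound.

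\emph{Step 5: lifting the radii.} Let $c_0:=e^{x(0)}/200$. For $\zeta\in X$ and $0\le s<1$, let $D_{s\zeta}$ be the closed disc of radius $c_0\delta_{s\zeta}$ about $s\zeta$. It lies in $\Omega'$, and $\delta_w\le2\delta_{s\zeta}$ on it. For $s\le e^{x(0)}/2$ this holds because $D_{s\zeta}\subset B(0,e^{x(0)})$. For larger $s$ we apply Lemma~\ref{lem:disc} with $e^\omega=s\zeta$, noting that $\exp B$ contains $B(s\zeta,s\,\delta_{s\zeta}/80)$ by the quarter theorem.

Fix $\eta$ so small that, by \eqref{eq:error}, $|f(W(w))-w|\le\frac12c_0\delta_{s\zeta}$ on every $D_{s\zeta}$. By Rouch\'e's theorem the equation $f(W(w))=s\zeta$ has exactly one root $w(s\zeta)$ in $D_{s\zeta}$, and it is simple. The root lies in the concentric disc of half the radius, so by uniqueness and the inverse function theorem it depends continuously on $s$.

Thus $s\mapsto W(w(s\zeta))$ is a lift of the radius $[0,\zeta)$ under $f$, along which $f'\ne0$. It starts at a point $z_0$ that does not depend on $\zeta$. As $s\to1$ we have $\delta_{s\zeta}\to0$, so $|w(s\zeta)|\to1$, and the lift tends to $\infty$. Hence the function $f(z+z_0)$ has our normalization, and its set $E_\infty$ contains $X$.

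\emph{Step 6: the growth.} It suffices to prove \eqref{eq:growth} for $f$ itself. Let $r$ be large. By \eqref{eq:Wlow} we can take $\tau=C\log r$ so that $V(B_j)$ misses $\{|z|\le r\}$ whenever $j\in J_k$ and $k>\tau$. Let $J:=\bigcup_{k\le\tau}J_k$. By \eqref{eq:count} and the choice of $p_j$,
\[
p:=1+\sum_{j\in J}p_j\le C\tau N(\tau)^2\log\frac1{\delta(\tau)} .
\]
The function $f$ has at most $p$ poles in $\{|z|\le r\}$, counted with multiplicity, and none near $0$. So its poles contribute at most $Cp\log r$ to $T(r,f)$.

On the circle $|z|=r$ the terms with $j\notin J$ have a bounded sum, by \eqref{eq:tail}. Since $|u_j|\le C$ and $|a_{jl}|\le C$, on this circle
\[
\log^+|f(z)|\le\log(Cp)+\sum_{j\in J}p_j\log^+\frac{r_j}{|z-z_j|}.
\]
The last logarithm vanishes on the circle unless $B(z_j,r_j)$ meets it. In that case $r_j\le r/3$, because $4r_j\le|z_j|$, and the mean of the logarithm over the circle is at most an absolute constant. So the mean of $\log^+|f|$ is at most $Cp$, and $T(r,f)\le Cp\log r$. This is \eqref{eq:growth}.
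\end{proof}

\section{The map $W$}

We begin with an explicit map that wraps each level once around a circle, giving each arc an angle proportional to its weight $q$. Put
\[
a(t,y):=\frac{2\pi}{m(t)}\int_0^yq(t,y')\,dy',\qquad\Phi\bigl(e^{x(t)+iy}\bigr):=e^{t+ia(t,y)},\qquad\Phi(0):=0 .
\]
The wide gaps of the comb have small weight, so $\Phi$ squeezes them into thin walls. Its distortion there may be unbounded. This does no harm, since we need conformality only in the channels.

\begin{lemma}\label{lem:Phi}
$\Phi$ is a homeomorphism of $\D$ onto $\C$, and it is $110$-quasiconformal on $\Omega$.
\end{lemma}

\begin{proof}
The function $a$ is locally Lipschitz, $a(t,y+2\pi)=a(t,y)+2\pi$, and $\partial_ya=2\pi q/m$ is positive and continuous. So $\Phi$ is a homeomorphism onto $\C$, and it is locally bi-Lipschitz away from $0$. By \eqref{eq:m}, $|\partial_ta|\le8\pi$. In logarithmic coordinates the differential of $\Phi$ is, almost everywhere,
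\[
\frac{\partial(t,a)}{\partial(x,y)}=\frac1m\begin{pmatrix}1&0\\ \partial_ta&2\pi q\end{pmatrix}.
\]
On $\Omega$ we have $q=1$. There the square of the norm of this matrix, divided by its determinant, is at most $(1+68\pi^2)/(2\pi)<110$. The point $0$ is removable.
\end{proof}

\begin{proposition}\label{prop:W}
There is a map $W$ as in Proposition~\ref{prop:bridge}.
\end{proposition}

\begin{proof}
Let $K:=110$. The measurable Riemann mapping theorem \cite[Chapter~5]{AIM} gives a $K$-quasiconformal homeomorphism $\varphi$ of $\C$, with $\varphi(0)=0$, whose complex dilatation is that of $\Phi^{-1}$ on $\Phi(\Omega)$ and is $0$ elsewhere. Then $W:=\varphi\circ\Phi$ is a homeomorphism of $\D$ onto $\C$, and it is holomorphic on $\Omega$. Every $K$-quasiconformal homeomorphism $\varphi$ of $\C$ that fixes $0$ satisfies
\[
|\varphi(\xi')|\le A\,|\xi'/\xi|^{1/K}|\varphi(\xi)|\qquad(0<|\xi'|\le|\xi|),
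\]
with $A$ depending only on $K$ \cite[Section~3.10]{AIM}. Since $|\Phi|=e^t$ at level $t$, this is \eqref{eq:W} with $\gamma=1/K$.
\end{proof}

\section{The function $zf'(z)$}\label{sec:g}

In this section $f$ is any transcendental meromorphic function with our normalization, and $\nu$ is a Borel probability measure carried by $E_\infty(f)\cap\{R\le R_0\}$, for some $R_0<\infty$.

\begin{proposition}\label{prop:cover}
There are a constant $C$ and a function $v$, with $\tau^{-2}\le v(\tau)\le\tau^{-1}$ for large $\tau$ and
\begin{equation}\label{eq:sum}
\sum_{j\ge0}2^jv(2^j)<\infty,
\end{equation}
that have the following property. For all large $\tau$ and every $b\in(v(\tau),1]$ there are disjoint Borel sets $Y_1,\dots,Y_M\subset\T$ with
\[
\sum_i\nu(Y_i)\ge\frac12,\qquad\sum_i\diam Y_i\le Cb,\qquad M\le1+\frac{22}{\tau}\Bigl(\frac{T(e^{4\tau},f)}{\log(b/v(\tau))}\Bigr)^{1/2}.
\]
\end{proposition}

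Put $g(z):=zf'(z)$. An exceptional ray has finite length, so $g$ is usually small along its lift (Steps~1 and~2). The length--area principle gives a circle on which $g$ is small on only a few arcs (Steps~3 and~4). These arcs have short images under $f$ (Step~5).

\begin{proof}
\emph{Step 1: one ray.} For $\zeta\in E_\infty(f)$ and $t\ge0$, let $s_t(\zeta)<R(\zeta)$ be the least $s$ with $|\psi(s\zeta)|=e^t$, and let $z_t(\zeta):=\psi(s_t(\zeta)\zeta)$. The function $s_t(\zeta)$ is lower semicontinuous in $(t,\zeta)$, so both functions are Borel.

Fix $\zeta$. The function $t\mapsto s_t$ is increasing, hence differentiable almost everywhere. Differentiating $\log|\psi(s_t\zeta)|=t$, and using $\psi/\psi'=g\circ\psi$, we get $ds_t/dt\ge|g(z_t)|$ almost everywhere. Therefore
\begin{equation}\label{eq:speed}
\int_\tau^{2\tau}|g(z_t(\zeta))|\,dt\le s_{2\tau}(\zeta)-s_\tau(\zeta).
\end{equation}

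\emph{Step 2: many rays.} Put
\[
\ell(\tau):=\frac1\tau+\int(s_{2\tau}-s_\tau)\,d\nu,\qquad v=v(\tau):=\frac{4\ell(\tau)}\tau .
\]
By telescoping, $\sum_{j\ge0}\ell(2^j)\le2+R_0$, which gives \eqref{eq:sum}. By dominated convergence $\ell(\tau)\to0$, so $\tau^{-2}\le v\le\tau^{-1}$ for large $\tau$. By \eqref{eq:speed} and Markov's inequality, the set $G$ of $t\in[\tau,2\tau]$ with $\int|g(z_t)|\,d\nu\le v/2$ has length at least $\tau/2$. A second use of Markov's inequality gives
\begin{equation}\label{eq:half}
\nu\{\zeta:|g(z_t(\zeta))|<v\}\ge\tfrac12\qquad(t\in G).
\end{equation}

\emph{Step 3: the valence of $g$.} Write $T_*:=T(e^{4\tau},f)$. The lemma on the logarithmic derivative, in its form with two radii \cite[Chapter~2]{HaymanMF}, gives
\[
T(r,g)\le2T(r,f)+O(\log T(2r,f)+\log r)
\]
for all large $r$. Let $n(w)$ be the number of solutions of $g(z)=w$ in $\{|z|\le e^{2\tau}\}$. Since $g(0)=0$, Jensen's formula on the circle $|z|=e^{3\tau}$ gives, for $\tau^{-2}\le|w|\le1$ and large $\tau$,
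\begin{equation}\label{eq:valence}
\tau\,n(w)\le T(e^{3\tau},g)+\log\frac2{|w|}\le3T_* .
\end{equation}
In the last inequality we used $T_*/\tau\to\infty$, which holds because $f$ is transcendental.

\emph{Step 4: a good circle.} Let $k(t,\beta)$ be the number of points on the circle $|z|=e^t$ at which $|g|=\beta$. Let $U$ be the set of $(t,\alpha)\in[\tau,2\tau]\times[0,2\pi)$ for which $z=e^{t+i\alpha}$ satisfies $v<|g(z)|<b$. A change of variables on each circle gives
\[
I:=\int_\tau^{2\tau}\!\!\int_v^bk(t,\beta)\,\frac{d\beta}\beta\,dt=\iint_U\bigl|\partial_\alpha\log|g|\bigr|\,d\alpha\,dt\le\iint_U\Bigl|\frac{zg'}{g}\Bigr|\,d\alpha\,dt .
\]
By the Cauchy--Schwarz inequality, the substitution $w=g(z)$ and \eqref{eq:valence},
\[
I^2\le2\pi\tau\int_{v<|w|<b}\frac{n(w)}{|w|^2}\,dA(w)\le12\pi^2\,T_*\log\frac bv .
\]
The set $G\times(v,b)$ has measure at least $(\tau/2)\log(b/v)$ for $dt\,d\beta/\beta$, and $4\pi\sqrt3<22$. So there are $t\in G$ and $\beta\in(v,b)$ with
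\[
k(t,\beta)\le\frac{22}\tau\Bigl(\frac{T_*}{\log(b/v)}\Bigr)^{1/2}.
\]

\emph{Step 5: the sets $Y_i$.} Let $\Gamma_1,\dots,\Gamma_M$ be the components of $\{z:|z|=e^t,\ |g(z)|<\beta\}$. Either this set is the whole circle, or each $\Gamma_i$ is an arc at whose endpoints $|g|=\beta$. So $M\le1+k(t,\beta)$. The function $f$ has no pole on $\Gamma_i$, and $|\partial_\alpha f|=|g|<b$ there. Hence the curves $f(\Gamma_i)$ have total length at most $2\pi b$.

Put $Y_i:=\{\zeta\in E_\infty(f):z_t(\zeta)\in\Gamma_i\}$. By \eqref{eq:half}, $\sum_i\nu(Y_i)\ge\frac12$. Choose $s_*>0$ so that $\psi$ is holomorphic with $|\psi|<1$ on $B(0,s_*)$. For $\zeta\in Y_i$ the point $s_t(\zeta)\zeta$ lies on $f(\Gamma_i)$ and has modulus at least $s_*$. The map $w\mapsto w/|w|$ is $(1/s_*)$-Lipschitz on $\{|w|\ge s_*\}$. Therefore $\sum_i\diam Y_i\le2\pi b/s_*$.
\end{proof}

For Hausdorff measures we use the following consequence.

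\begin{lemma}\label{lem:frostman}
Let $h$ be a gauge with $\Hm^h(E(f))>0$. Then there are a constant $c>0$ and a function $v$, satisfying \eqref{eq:sum} and $\tau^{-2}\le v(\tau)\le\tau^{-1}$ for large $\tau$, such that
\[
L\,h\bigl(v(\tau)/L\bigr)\ge c
\]
for all large $\tau$ and every real $L\ge1+27\,T(e^{4\tau},f)^{1/2}/\tau$.
\end{lemma}

\begin{proof}
One of the compact sets $\{R\le R_0\}$ has positive $\Hm^h$-measure. By Frostman's lemma \cite[Chapter~II]{Carleson} it carries a probability measure $\nu$ that gives mass at most $Ch(x)$ to each arc of length $x\le1$. This measure has no atoms, so it is carried by $E_\infty(f)$. Apply Proposition~\ref{prop:cover} with $b=2v$. Since $22/\sqrt{\log2}<27$, we have $M\le L$. Each $Y_i$ lies in an arc of length at most $\pi\diam Y_i$, so it is covered by at most $1+\pi(L/v)\diam Y_i$ arcs of length $v/L$. In all we use at most $CL$ arcs, and hence $\frac12\le CL\,h(v/L)$.
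\end{proof}

\section{Proof of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Combine Propositions~\ref{prop:W} and~\ref{prop:bridge}.
\end{proof}

We shall apply Theorem~\ref{thm:general} to Cantor sets. Given positive lengths with $l_0\le1$ and $l_{k+1}\le l_k/2$, start from an arc of length $l_0$, and at each stage replace every arc of length $l_k$ by its two end arcs of length $l_{k+1}$. The limit set $X$ is uncountable, and it is covered by $2^k$ arcs of length $l_k$. Let $\nu_X$ be the probability measure that gives mass $2^{-k}$ to each of these. Then
\begin{equation}\label{eq:cantor}
\nu_X(I)\le3\cdot2^{-k}\qquad\text{for every arc $I$ of length at most $l_k$.}
\end{equation}
In the upper bounds we may assume that $f$ is transcendental.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $f$ have finite order, and suppose that $\Hm^h(E(f))>0$. Then $T(e^{4\tau},f)\le e^{C\tau}$ and $v(\tau)\ge\tau^{-2}$ for large $\tau$. So we may take $L=v(\tau)e^{A\tau}$ in Lemma~\ref{lem:frostman}, for a large constant $A$. This gives $e^{-A\tau}/h(e^{-A\tau})\le Cv(\tau)$. Since $x/h(x)$ is nondecreasing,
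\[
\int_{e^{-2A\tau}}^{e^{-A\tau}}\frac{dx}{h(x)}\le A\tau\,\frac{e^{-A\tau}}{h(e^{-A\tau})}\le C\tau\,v(\tau).
\]
Summing over $\tau=2^j$ for large $j$, and using \eqref{eq:sum}, we get $\int_0^1dx/h(x)<\infty$.

(b) Define $l_k$ by $h(l_k)=2^{-k}h(1)$. Then $l_{k+1}\le l_k/2$, because $h(x/2)\ge h(x)/2$. By \eqref{eq:cantor}, $\nu_X$ gives mass at most $Ch(x)$ to arcs of length $x$, so $\Hm^h(X)>0$. Let $\mathcal N(x)$ be the least number of arcs of length $x$ that cover $X$. Then $\mathcal N(x)\le C/h(x)$, so
\begin{equation}\label{eq:BC}
\int_0^\infty\mathcal N(e^{-s})\,e^{-s}\,ds=\int_0^1\mathcal N(x)\,dx<\infty .
\end{equation}
Choose a continuous function $H(s)\ge1$ that tends to $\infty$ so slowly that $\int_0^\infty H(s)\,\mathcal N(e^{-s})e^{-s}\,ds$ is still finite. Define $s(t)$ by $t=\int_0^{s(t)}H$, and put $\delta(t):=e^{-s(t)}$ and $N(t):=\mathcal N(\delta(t))$. Then $\delta'/\delta=-1/H\to0$ and $\int_0^\infty N\delta\,dt<\infty$, so Theorem~\ref{thm:general} gives an $f$ with $X\subset E(f)$. Since $N(t)\le C/\delta(t)=e^{o(t)}$, the bound \eqref{eq:growth} shows that $f$ has order zero.
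\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
For (a) and (b) we use Proposition~\ref{prop:cover} with $b=\tau^{-1/2}$. Then $\log(b/v)\ge\frac12\log\tau$, so
\begin{equation}\label{eq:M}
\diam Y_i\le C\tau^{-1/2},\qquad M\le1+32\Bigl(\frac{T(e^{4\tau},f)}{\tau^2\log\tau}\Bigr)^{1/2}.
\end{equation}

(a) Under the growth hypothesis, $M\le M_0$ for large $\tau$, where $M_0$ does not depend on $\nu$. Suppose that $E_\infty(f)$ contains $n>2M_0$ points, and let $\nu$ be uniform on them. For large $\tau$ each $Y_i$ contains at most one of these points, so $\frac12\le M_0/n$, which is false. Thus $E_\infty(f)$ is finite, and $E(f)$ is countable.

For the example we may assume that $\Lambda$ is positive and nondecreasing. Take $\delta(t):=t^{-2}$, and let $N(t)$ be the least $2^k$ with $l_k\le t^{-2}$. If the $l_k$ decrease fast enough, then $N(t)\le\min\{t^{1/2},\Lambda(e^{\sqrt t})^{1/2}\}$ for large $t$. So $\int^\infty N\delta\,dt<\infty$, and $N(C\log r)^2\le\Lambda(r)$ for large $r$. Theorem~\ref{thm:general} gives the required function.

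(b) Now $M\le C\log\tau$. If $E(f)$ has positive capacity, then so does one of the compact sets $\{R\le R_0\}$. That set carries a probability measure $\nu$ of finite logarithmic energy. It has no atoms, so it is carried by $E_\infty(f)$. By \eqref{eq:M} and the Cauchy--Schwarz inequality,
\[
(\nu\times\nu)\bigl\{|\zeta-\zeta'|\le C\tau^{-1/2}\bigr\}\ge\sum_i\nu(Y_i)^2\ge\frac1{4M}\ge\frac c{\log\tau}.
\]
But the left side is $o(1/\log\tau)$, since $\log|\zeta-\zeta'|$ is integrable for $\nu\times\nu$. So $E(f)$ has capacity zero.

For the example let $\varepsilon>0$ and $l_k:=2^{-k}\exp(-2^{k/(1+\varepsilon)})$. Then $\sum_k2^{-k}\log(1/l_{k+1})<\infty$. By \eqref{eq:cantor}, $\nu_X$ has finite energy, so $X$ has positive capacity. Theorem~\ref{thm:general} applies with $\delta(t):=t^{-2}$ and $N(t):=2(2\log t)^{1+\varepsilon}$, and it gives $T(r,f)=O((\log r)^2(\log\log r)^{3+2\varepsilon})$.

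(c) Let $0<\sigma<\dim E(f)$ and $\lambda'>\lambda$. In Lemma~\ref{lem:frostman} we may take $h(x)=x^\sigma$ and $L=\tau^{(\lambda'-2)/2}$. Since $v\le1/\tau$, we get $L^{1-\sigma}\tau^{-\sigma}\ge c$ for all large $\tau$. Hence $(1-\sigma)(\lambda'-2)\ge2\sigma$, that is, $\sigma\le1-2/\lambda'$. This proves the inequality. For $\lambda=2$ equality is then automatic.

For $\lambda>2$ put $\sigma:=1-2/\lambda$ and $l_k:=2^{-k/\sigma}$. By \eqref{eq:cantor}, $\dim X\ge\sigma$. Take $\delta(t):=(t\log^2t)^{-\lambda/2}$ and $N(t):=2\delta(t)^{-\sigma}$. Then $N\delta=2/(t\log^2t)$ is integrable at $\infty$, and $N^2=4(t\log^2t)^{\lambda-2}$. Theorem~\ref{thm:general} gives an $f$ with $X\subset E(f)$ and $T(r,f)=O((\log r)^\lambda(\log\log r)^{2\lambda-3})$.
\end{proof}

\section{Remarks}

\begin{remark}[Why the examples have poles]\label{rem:poles}
Distinct points $\zeta\in E_\infty(f)$ give distinct finite asymptotic values $R(\zeta)\zeta$. By the Denjoy--Carleman--Ahlfors theorem, an entire function of order $\rho$ has at most $2\rho$ of these \cite[Section~3]{Eremenko}. So $E(f)$ is countable for every entire function of finite order. The functions of \cite{Volk,Nadi} therefore have infinite order, and the problem for finite order is one about functions with poles.
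\end{remark}

\begin{remark}[The factor $\log\log r$]
The threshold in Theorem~\ref{thm:slow}(a) exceeds Valiron's threshold $(\log r)^2$ by the factor $\log\log r$. Between the two, a function can have uncountably many asymptotic values \cite{CDG}, yet each branch of its inverse reaches only finitely many transcendental singularities along segments from its centre. In the proof the factor appears as $\log(b/v)$, and it is large because the segments have finite length.
\end{remark}

\begin{remark}[Beurling--Carleson sets]\label{rem:BC}
The construction of $f$ in Theorem~\ref{thm:main}(b) uses only \eqref{eq:BC}. That condition says that $X$ is a Beurling--Carleson set: it has length zero, and its complementary arcs $I$ satisfy $\sum|I|\log(1/|I|)<\infty$. So every such set is contained in $E_\infty(f)$ for some $f$ of order zero.
\end{remark}

\section{Discussion}

For meromorphic functions of finite order, Theorem~\ref{thm:main} replaces Gross's ``length zero'' by the exact condition in the scale of Hausdorff measures. Three finer questions are not answered here.

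\emph{Where exactly does positive capacity begin?} Theorem~\ref{thm:slow}(b) finds the exponent $3$. It does not decide what happens when $(\log r)^2(\log\log r)^3$ is multiplied by a factor that tends to $\infty$ more slowly than every power of $\log\log r$.

\emph{Which compact sets lie in the exceptional set of a function of finite order?} Remark~\ref{rem:BC} gives a sufficient condition, and Theorem~\ref{thm:main}(a) gives a necessary one.

\emph{What are the thresholds for entire functions?} By Remark~\ref{rem:poles} they lie beyond finite order. One may ask for the least growth of $\log T(r,f)$ that allows an entire function to have an exceptional set of a given dimension.

\end{document}
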